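\documentclass[11pt]{amsart}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sM}{\mathsf M}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ppn}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}

\title{A Uniqueness Result for Less Regular Lam\'e Parameters \\ in Isotropic Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse boundary value problem for isotropic elasticity in dimensions $n\ge3$.
We prove that the displacement--to--traction map determines a shear modulus with essentially
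one derivative, together with a first Lam\'e parameter that is only bounded and measurable.
At a fixed nonzero frequency it also determines a bounded measurable density. The shear
modulus is assumed to be Lipschitz, with a gradient that has a logarithmic modulus of
continuity in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

Can the elastic moduli of a body be recovered by deforming its surface and recording the
resulting forces? This is the counterpart in elasticity of Calder\'on's question about
electrical conductivity \cite{cal}. We begin with its formulation.

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain. An isotropic body is
described by its Lam\'e parameters $\lambda,\mu$ and its density $\rho$. At a frequency
$\omega\ge0$ we put $q=\omega^2\rho$. A boundary displacement
$f\in H^{1/2}(\partial\Omega)$ produces a displacement $u\in H^1(\Omega)$ with
\begin{equation}\label{lame}
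Lu:=\dv(2\mu\,\varepsilon(u))+\nabla(\lambda\dv u)+qu=0\ \text{ in }\Omega,
\qquad u=f\ \text{ on }\partial\Omega,
\end{equation}
where $\varepsilon(u)=\frac12(\nabla u+\nabla u^T)$. The displacement--to--traction map is
defined by
\[
\la\Lambda f,w|_{\partial\Omega}\ra=\mathfrak a(u,w):=\int_\Omega
\big(2\mu\,\varepsilon(u):\varepsilon(w)+\lambda\dv u\dv w-q\,u\cdot w\big)\,dx,
\qquad w\in H^1(\Omega).
\]
All dot products are complex bilinear. The inverse problem asks whether $\Lambda$ determines
the coefficients.

The linearized problem was solved by Ikehata \cite{ike}. In three dimensions, Nakamura and
Uhlmann \cite{nu} and Eskin and Ralston \cite{er} proved uniqueness for smooth parameters
with $\mu$ close to a constant. The planar problem was solved by Imanuvilov and Yamamoto
\cite{iy}. The smallness assumption in three dimensions was removed in 2026, for $C^\infty$
parameters, by OpenAI \cite{oai} and independently by Diao and Durdiev \cite{dd}. Diao, Dong,
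Durdiev and Zhou \cite{dddz} then proved uniqueness at a fixed frequency for
$\lambda,\mu\in C^{16}$ and $\rho\in C^{15}$. Rougher parameters have been treated under
structural assumptions, for instance when they are piecewise constant on a known partition
\cite{bfv} or axisymmetric \cite{cjlt}.

Much more is known for the conductivity equation. There the theorem of Sylvester and Uhlmann
\cite{su} was extended to conductivities with $3/2$ derivatives in \cite{ppu} and, with
partial data, by Knudsen \cite{knu} and Rodriguez \cite{rod}. It was extended to $C^1$ and
Lipschitz conductivities in \cite{ht} and \cite{cr}. For the Lam\'e system, unique
continuation holds when $\mu$ is Lipschitz and $\lambda$ is bounded \cite{lnuw}, and it is
natural to ask whether the inverse problem can be solved at this regularity. We show that it
can, up to a logarithm.

\begin{defn}
A triple $(\lambda,\mu,q)$ of real functions in $L^\infty(\Omega)$ is admissible if $\mu$ and
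$n\lambda+2\mu$ have positive lower bounds, if \eqref{lame} with $f=0$ has only the trivial
solution, and if $\mu$ is the restriction of a compactly supported Lipschitz function on
$\R^n$ with
\begin{equation}\label{modulus}
\|\nabla\mu(\cdot+h)-\nabla\mu\|_{L^2(\R^n)}=o\big(1/|\log|h||\big)\quad\text{as }h\to0.
\end{equation}
\end{defn}

By Korn's inequality and the Fredholm alternative, \eqref{lame} is well posed for an
admissible triple. The condition on trivial solutions is automatic when $q=0$. Our main
result is as follows.

\begin{thm}\label{thm1}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain. Let
$(\lambda_j,\mu_j,q_j)$, $j=1,2$, be admissible triples with maps $\Lambda_j$. If
$\Lambda_1=\Lambda_2$, then $\lambda_1=\lambda_2$, $\mu_1=\mu_2$ and $q_1=q_2$ almost
everywhere in $\Omega$.
\end{thm}

Nothing is assumed about the boundary values of the coefficients. By Stein's extension
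theorem, every $\mu\in W^{1,\infty}(\Omega)\cap H^s(\Omega)$ with $s>1$ has an extension
satisfying \eqref{modulus}. This gives the following for the static problem.

\begin{cor}
Let $q=0$ and $s>1$. Then $\Lambda$ determines $\lambda\in L^\infty(\Omega)$ and
$\mu\in W^{1,\infty}(\Omega)\cap H^s(\Omega)$, provided that $\mu$ and $n\lambda+2\mu$ have
positive lower bounds.
\end{cor}

The corollary covers $\mu\in C^{1,\alpha}$ for every $\alpha>0$. It also covers Lipschitz
$\mu$ whose gradient has bounded variation, so $\nabla\mu$ may jump across unknown
interfaces. We do not reach arbitrary Lipschitz $\mu$. Condition \eqref{modulus} is used
exactly once, in Lemma \ref{rank}.

The proof follows the scheme of Rodriguez \cite{rod}, which builds on \cite{ppu,knu}. The
substitution that simplifies the equation is made with a smoothing $A_\tau$ of
$A=\nabla\log\mu$, at a scale tied to the large parameter $\tau$ of the complex geometrical
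optics (CGO) solutions. The error $A-A_\tau$ is bounded, and is small in $L^2$. The roughness
reappears only in the limiting problem of integral geometry, where it is overcome by a
regularity argument.

Two obstacles arise for the Lam\'e system. First, $A-A_\tau$ enters through a term of second
order, which a Carleman estimate with a linear weight cannot absorb. We show that, for a
suitable weight, this term is the sum of an operator of small norm and an operator of rank
$o(\tau^{n-2})$. The weight carries about $\tau^{n-2}$ independent approximate solutions, so
a small change of one of them annihilates the finite rank part. The estimate behind this uses
the Fourier weights and the averaging of Haberman and Tataru \cite{ht}. Second, the limiting
problem is a non-abelian $\bar\partial$ system with bounded measurable coefficients. As in
\cite{oai,dd}, which follow Eskin \cite{esk} and Ceki\'c \cite{cek}, we compare the two media
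by a matrix that depends holomorphically on a complex direction, and we apply Liouville's
theorem. We construct this matrix by transferring solutions and taking weak limits, as in
\cite{oai}. In those papers holomorphy is obtained by differentiating in the direction, which
requires smooth coefficients. We prove it for bounded ones.

Section 2 contains the Carleman estimates, and Section 3 the construction of CGO solutions.
Theorem \ref{thm1} is proved in Section 4. The facts about $\bar\partial$ systems are proved
in Appendix A.

\section{Carleman Estimate}

We write $B_r$ for the ball of radius $r$ about the origin, and fix
$\chi\in C_0^\infty(B_3)$ with $\chi=1$ on $B_2$. Let $e$ be a unit vector, and use
orthonormal coordinates $x=(x_1,x')$ with $x_1=e\cdot x$. Constants $C$ do not depend on
$e$ or $\tau$.

Let $\la\xi\ra=(\tau^2+|\xi|^2)^{1/2}$ and $\psi(t)=(1+t^2)^{1/2}$. For $M\in\R$ let $H^s_M$
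be the space with norm
\[
\|f\|_{s,M}=\big|e^{-\tau x_1-M\psi(x_1)}f\big|_s,\qquad\text{where }
|g|_s=\|\la\xi\ra^s\hat g\|_{L^2}.
\]
We write $\|f\|_s$ when $M=0$. On distributions supported in a fixed ball, the norms with
different $M$ are equivalent, uniformly in $\tau$. For $|s|\le2$ and $\tau\ge\tau_0(M)$,
\begin{equation}\label{basic}
\|\nabla f\|_{s-1,M}\le C\|f\|_{s,M},\qquad \|f\|_{s-1,M}\le\tau^{-1}\|f\|_{s,M},
\end{equation}
with $C$ independent of $M$. Parts (a) and (b) below are a form of the convexified estimate
of Salo and Tzou \cite{st}. We give a proof because we need solutions on all of $\R^n$.

\begin{ppn}\label{carl}
There is a constant $C$ such that the following hold for $M\ge1$ and $\tau\ge\tau_0(M)$.
\begin{enumerate}
\item[(a)] If $w\in H^1$ is supported in $\overline B_4$, then
$\|w\|_{1,-M}\le C\tau M^{-1/2}\|\Delta w\|_{-1,-M}$.
\item[(b)] There is a linear operator $R$, defined on the $f\in H^{-1}$ supported in
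$\overline B_4$, such that $\Delta Rf=f$ in $\R^n$ and
$\|Rf\|_{1,M}\le C\tau M^{-1/2}\|f\|_{-1,M}$.
\item[(c)] There is a linear operator $E$ with $\dv Eh=h$ and
$\|Eh\|_{s+1,M}\le C\|h\|_{s,M}$ for $-2\le s\le0$. It satisfies $\Delta Eh=E\Delta h$ for
$h\in H^0_M$.
\end{enumerate}
\end{ppn}

\begin{proof}
Let $\varphi=\pm\tau x_1+M\psi(x_1)$, and let $\chi_0\in C_0^\infty(B_5)$ equal $1$ near
$\overline B_4$. We claim that
\begin{equation}\label{carl0}
|\chi_0g|_1\le C\tau M^{-1/2}\,|e^{\varphi}\Delta(e^{-\varphi}g)|_{-1},
\qquad g\in H^1(\R^n).
\end{equation}
By reflection we may take the plus sign. Let $|D'|$ be the Fourier multiplier $|\xi'|$, and
put $a=\varphi'-|D'|$ and $g_1=(\partial_1-a)g$. Then
\[
e^{\varphi}\Delta(e^{-\varphi}g)=(\partial_1-\tau-|D'|-M\psi')g_1 .
\]
Since $|i\xi_1-\tau-|\xi'||\ge\la\xi\ra$ and $|\psi'|\le1$, we have
$\|g_1\|_{L^2}\le2|e^{\varphi}\Delta(e^{-\varphi}g)|_{-1}$ for $\tau\ge2M$. Integration by
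parts gives
\[
\|g_1\|_{L^2}^2=\|\partial_1g\|_{L^2}^2+\|ag\|_{L^2}^2+M\int\psi''|g|^2\,dx .
\]
On the slab $|x_1|\le5$ the function $\psi''$ has a positive lower bound, so the $L^2$ norm
of $g$ there is at most $CM^{-1/2}\|g_1\|_{L^2}$. Since $|D'|g=\varphi'g-ag$, the $L^2$ norm
of $\nabla g$ on the slab is at most $C(1+\tau M^{-1/2})\|g_1\|_{L^2}$. This proves
\eqref{carl0}.

Part (a) is \eqref{carl0} with the minus sign and $g=e^\varphi w$. For (b) take the plus
sign. By \eqref{carl0}, the functional
$e^{\varphi}\Delta(e^{-\varphi}g)\mapsto\la e^{-\varphi}f,g\ra$ is well defined and has norm
at most $C\tau M^{-1/2}\|f\|_{-1,M}$ with respect to $|\cdot|_{-1}$. Extend it by zero on the
orthogonal complement of its domain, and let $e^{-\varphi}Rf$ be the element of $H^1$ that
represents it.

For (c), again with the plus sign,
\[
e^{-\varphi}(\Delta-2\tau\partial_1)e^{\varphi}
=\Delta-\tau^2+2M\psi'\partial_1+M\psi''+M^2(\psi')^2 .
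\]
Thus $\Delta-2\tau\partial_1:H_M^{s+2}\to H^s_M$ has a uniformly bounded inverse for
$-2\le s\le0$ and large $\tau$. Put $E=(\nabla-2\tau e)(\Delta-2\tau\partial_1)^{-1}$. The
last assertion holds because $\Delta-2\tau\partial_1$ commutes with $\Delta$ and is injective
on $H^0_M$.
\end{proof}

The symbol of $e^{-\tau x_1}\Delta e^{\tau x_1}$ is
$\sigma(\xi)=\tau^2-|\xi|^2+2i\tau\xi_1$. Let $d=(\tau^2+|\sigma|^2)^{1/2}$. Then
$d\ge C^{-1}\la\xi\ra$ everywhere, and $d$ is comparable to $\la\xi\ra^2$ for
$|\xi|\ge4\tau$. Let $\tilde f$ denote the Fourier transform of $e^{-\tau x_1}f$, and define
Hilbert spaces $X$ and $Y$ by
\[
\|f\|_X=\|d\,\la\xi\ra^{-1}\tilde f\|_{L^2},\qquad \|f\|_Y=\|d^{-1}\tilde f\|_{L^2}.
\]
Then
\begin{equation}\label{XY}
C^{-1}\|f\|_0\le\|f\|_X\le\|\Delta f\|_{-1}+\|f\|_0,\qquad \|f\|_Y\le C\|f\|_{-1}.
\end{equation}

\begin{lem}\label{split}
Every $f\in Y$ supported in $\overline B_3$ can be written as $f=\Delta w+g$, where $w$ and
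$g$ depend linearly on $f$, are supported in $B_4$, and satisfy
$\|w\|_0+\|g\|_{-1}\le C\|f\|_Y$.
\end{lem}

\begin{proof}
Define $w_0$ by $\tilde w_0=\bar\sigma d^{-2}\tilde f$. Then $\|w_0\|_0\le\|f\|_Y$. The
transform of $f-\Delta w_0$ is $\tau^2d^{-2}\tilde f$, so
$\|f-\Delta w_0\|_{-1}\le\|f\|_Y$. Let $\chi_1\in C_0^\infty(B_4)$ equal $1$ near
$\overline B_3$, and take $w=\chi_1w_0$ and
$g=\chi_1(f-\Delta w_0)-2\dv(w_0\nabla\chi_1)+w_0\Delta\chi_1$.
\end{proof}

We now add lower order terms that may depend on $\tau$. For $U=(v,p)$ with values in
$\C^n\times\C$, put $\tn U=\|v\|_X+\|p\|_0$. Let $V_0,\dots,V_n$ be matrix functions
supported in $B_1$ with
\begin{equation}\label{Vbound}
\|V_i\|_{L^\infty}=O(1)\quad(1\le i\le n),\qquad \|V_0\|_{L^\infty}=O(\tau^{2/3}),
\end{equation}
and let $VU=\sum_i\partial_i(V_iU)+V_0U$. By \eqref{basic},
\begin{equation}\label{V}
\|VU\|_{-1,M}\le C\|U\|_{0,M}\quad\text{for }\tau\ge\tau_0(M),
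\text{ with $C$ independent of $M\in\R$.}
\end{equation}

\begin{cor}\label{apriori}
Let $U\in H^1\times L^2$ be supported in $\overline B_1$, and let $\Delta U-VU=(F,\Gamma)$.
Then $\tn U\le C(\|F\|_{-1}+\|\Gamma\|_Y)$ for large $\tau$.
\end{cor}

\begin{proof}
Write $\Gamma=\Delta w+g$ as in Lemma \ref{split}, and let $U'=(v,p-w)$. Then
$\Delta U'=VU+(F,g)\in H^{-1}$, so $U'\in H^1$. Proposition \ref{carl}(a) and \eqref{V} give
\[
\|U'\|_{0,-M}\le CM^{-1/2}\big(\|U\|_{0,-M}+\|F\|_{-1,-M}+\|g\|_{-1,-M}\big).
\]
Fixing a large $M$, we obtain the bound for $\|U\|_0$. The bound for $\|v\|_X$ follows from
\eqref{XY} and \eqref{V}.
\end{proof}

\section{CGO Solutions}

In this section the coefficients are defined on $\R^n$, and $\mu$ is Lipschitz and bounded
between positive constants. We put
\[
A=\nabla\log\mu,\qquad m=\frac{\lambda+\mu}{\lambda+2\mu},\qquad q_0=\frac q\mu .
\]
We assume that $A$, $m$ and $q_0$ are bounded and compactly supported in $B_1$, that $1-m$
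has a positive lower bound, and that \eqref{modulus} holds. The function $A$ then satisfies
the same estimate as $\nabla\mu$ in \eqref{modulus}.

For $\tau\in[T,2T)$, with $T$ a power of $2$, let $A_\tau$ be the standard mollification of
$A$ at scale $T^{-1/3}$. It is a gradient, it is supported in $B_1$ for large $\tau$, and
\begin{equation}\label{smooth}
\|\nabla^jA_\tau\|_{L^\infty}=O(\tau^{j/3}),\qquad \|A-A_\tau\|_{L^2}=o(1/\log\tau).
\end{equation}

We rewrite $Lu=0$ as a system for $v=\mu u$ and a scalar $p$. Adjoining a modified divergence
to the unknowns is standard in unique continuation, see \cite{lnuw}. Here the modification
involves $A_\tau$. For any $U=(v,p)\in H^1_{loc}\times L^2_{loc}$ define
\begin{gather*}
\varpi=m(p+A_\tau\cdot v)+(1-2m)A\cdot v,\qquad k=p+A_\tau\cdot v-\varpi,\qquad
S=v\otimes A+A\otimes v-\varpi I,\\
H=\dv S-q_0v,\qquad N=2\dv(Ak)-A_\tau\cdot H+\Delta A_\tau\cdot v-\dv(q_0v),
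\end{gather*}
and the residuals
\[
F(U)=\Delta v-H,\qquad f(U)=\dv v-k,\qquad \Gamma(U)=\Delta p-N.
\]
The error caused by the smoothing is
\[
Wv=2\sum_{i,j}\partial_i\partial_j\big((A-A_\tau)_iv_j\big)-2\dv\big((A-A_\tau)\dv v\big).
\]

\begin{lem}\label{reduce}
Let $u=v/\mu$. Then $f(U)=0$ if and only if
\begin{equation}\label{pdef}
p=(\lambda+2\mu)\dv u+(2A-A_\tau)\cdot v,
\end{equation}
and in that case $F(U)=Lu$. Moreover, for every $U$,
\begin{equation}\label{compat}
\Gamma(U)-Wv=Q(F(U),f(U)),\qquad Q(F,f):=\dv F-\Delta f+2\dv(Af)-A_\tau\cdot F.
\end{equation}
\end{lem}

\begin{proof}
We have $\dv v=A\cdot v+\mu\dv u$ and $k=A\cdot v+(1-m)(p+A_\tau\cdot v-2A\cdot v)$. Since
$1-m=\mu/(\lambda+2\mu)$, this gives the first claim. When \eqref{pdef} holds,
$\varpi=\dv v+\lambda\dv u$. The second claim then follows from
\[
\dv(2\mu\,\varepsilon(u))=\Delta v+\nabla\dv v-\dv(v\otimes A+A\otimes v).
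\]
For general $U$ we have, summing over repeated indices,
\[
\dv F(U)-\Delta f(U)=\Delta k-\dv H
=\Delta(p+A_\tau\cdot v)-2\partial_i\partial_j(A_iv_j)+\dv(q_0v).
\]
Because $\nabla A_\tau$ is symmetric,
\begin{align*}
2\partial_i\partial_j(A_iv_j)&=2\dv(A\dv v)+Wv+2\partial_i(v_j\partial_iA_{\tau,j})\\
&=2\dv(A\dv v)+Wv+\Delta(A_\tau\cdot v)-A_\tau\cdot\Delta v+\Delta A_\tau\cdot v.
\end{align*}
Substituting $\dv v=k+f(U)$ and $\Delta v=H+F(U)$ gives \eqref{compat}.
\end{proof}

Since
\[
N=\dv(2Ak-SA_\tau-q_0v)+\nabla A_\tau:S+(q_0A_\tau+\Delta A_\tau)\cdot v,
\]
we have $(H,N)=VU$ with coefficients satisfying \eqref{Vbound}. For $i\ge1$ the matrix $V_i$
converges in $L^2$ to the bounded matrix $V_i^\infty$ obtained by replacing $A_\tau$ with
$A$. We write $k_\infty$ for the corresponding limit of $k$.

Call $\theta\in\C^n\setminus\{0\}$ \emph{null} if $\theta\cdot\theta=0$, and write
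$D_\theta=\theta\cdot\nabla$. The amplitudes $a=(a_v,a_p)$ of our solutions will satisfy
\begin{equation}\label{tr0}
2D_\theta a=\sum_i\theta_iV_i^\infty a,\qquad \theta\cdot a_v=0.
\end{equation}
In the limit, $\varpi=mp+(1-m)A\cdot v$ and $k=(1-m)p+mA\cdot v$. When $\theta\cdot v=0$ we
have
\[
S\theta=(\theta\cdot A)v-\varpi\theta,\qquad
\theta\cdot(2Ak-SA-q_0v)=(\theta\cdot A)(k+p).
\]
So, with $a=\mu^{1/2}(y,r)$, the system \eqref{tr0} is equivalent to $\theta\cdot y=0$ and
\begin{equation}\label{tr}
2D_\theta y=-\big((1-m)A\cdot y+mr\big)\theta,\qquad
2D_\theta r=(\theta\cdot A)\big(mA\cdot y+(1-m)r\big).
\end{equation}
This system contains no derivative of $A$ or $m$, does not involve $q$, and is unchanged when
$\theta$ is multiplied by a nonzero scalar.

The next lemma is the key estimate for the error $W$.

\begin{lem}\label{rank}
Fix two media as above and a unit vector $e_0$. There is a sequence $\tau\to\infty$, with
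unit vectors $e=e_\tau\to e_0$, along which the following holds for both media and both
directions $\pm e$. The operator $W:X\to Y$ splits as $W=W_0+W_1$, where the ranges of $W_0$
and $W_1$ consist of distributions supported in $\overline B_1$, and
\[
\|W_0\|_{X\to Y}=o(1),\qquad \rank W_1=o(\tau^{n-2}).
\]
\end{lem}

\begin{proof}
Let $A^\flat=A-A_\tau$. Identifying $X$ and $Y$ with $L^2$, we may regard $W$ as an operator
$K$ on $L^2$. Its entries are finite sums of terms $\alpha(D)A^\flat_i\beta(D)$, where
$(|\alpha|,|\beta|)$ is bounded by a constant times $(\la\xi\ra^2/d,\la\xi\ra/d)$ or
$(\la\xi\ra/d,\la\xi\ra^2/d)$. The two terms of $W$ combine to put one derivative on
$A^\flat$, so on the Fourier side the kernel of $K$ satisfies
\begin{equation}\label{kernel}
|K(\xi+\eta,\xi)|\le C\,\frac{\la\xi+\eta\ra\la\xi\ra}{d(\xi+\eta)\,d(\xi)}\,
|\eta|\,|\widehat{A^\flat}(\eta)|.
\end{equation}

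Let $\Sigma_e=\{|\xi|=1,\ e\cdot\xi=0\}$ and
$h_e(\xi)=1_{\{|\xi|\le4\}}\big(T^{-1}+\dist(\xi,\Sigma_e)\big)^{-2}$. For $|\xi|\le4$ we have
$d(\tau\xi)^{-2}\le C\tau^{-4}h_e(\xi)$. As $\Sigma_e$ is a compact submanifold of
codimension two,
\begin{equation}\label{ball}
\int_{|\xi-\xi_0|\le r}h_e(\xi)\,d\xi\le Cr^{n-2}\log T
\qquad\text{for all }\xi_0\text{ and all }r>0.
\end{equation}

Let $P$ be the Fourier projection onto $|\xi|\le4\tau$. Outside this ball $d$ is comparable
to $\la\xi\ra^2$, so $\|(1-P)K(1-P)\|\le C\tau^{-1}\|A^\flat\|_{L^\infty}$. The
Hilbert--Schmidt norm of $A^\flat_i\beta(D)$ is a constant times
$\|A_i^\flat\|_{L^2}\|\beta\|_{L^2}$. Hence, by \eqref{ball},
\[
\|(1-P)KP\|_{HS}^2+\|PK(1-P)\|_{HS}^2
\le C\|A^\flat\|_{L^2}^2\int_{|\xi|\le4\tau}\frac{\tau^2}{d^2}\,d\xi
\le CT^{n-2}\log T\,\|A^\flat\|_{L^2}^2 .
\]
For the remaining part, \eqref{kernel} gives
\[
\|PKP\|^2_{HS}\le CT^{n-4}\int|\eta|^2|\widehat{A^\flat}(\eta)|^2
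\int h_e(\xi)h_e(\xi+\eta/\tau)\,d\xi\,d\eta .
\]
We average over $\tau\in[T,2T)$ and over $e=Oe_0$, $O\in SO(n)$. Note that $A^\flat$ does not
change. The inner integral equals $\int h_{e_0}(\xi)h_{e_0}(\xi+O^{-1}\eta/\tau)\,d\xi$. The
random vector $O^{-1}\eta/\tau$ lies in the ball of radius $r=|\eta|/T$ and has density at
most $Cr^{-n}$. Using \eqref{ball} twice, we see that the mean of the inner integral is at
most $Cr^{-2}\log^2T$. By \eqref{smooth}, the mean of $\|K-(1-P)K(1-P)\|_{HS}^2$ is therefore
at most
\[
CT^{n-2}\log^2T\,\|A^\flat\|_{L^2}^2\le\epsilon_T^8\,T^{n-2},
\qquad\text{where }0<\epsilon_T\to0.
\]

Add these bounds for the two media and the two signs, and restrict $e$ to a cap about $e_0$
of measure $\epsilon_T^4$. We find a pair $(\tau,e)$ for which all four squared norms are at
most $C\epsilon_T^4T^{n-2}$. Each of the four operators then has at most
$C\epsilon_T^2T^{n-2}$ singular values greater than $\epsilon_T$. The corresponding finite
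rank part defines $W_1$, and the rest of $K$ defines $W_0$. Finally, compose both with the
orthogonal projection of $Y$ onto the closed subspace of distributions supported in
$\overline B_1$. This projection fixes the range of $W$.
\end{proof}

Let $\theta=e_0+i\omega_0$ with $e_0,\omega_0$ orthonormal. From now on $\tau$ runs through
the sequence of Lemma \ref{rank}. A cap of radius $r$ in the unit sphere of $e^\perp$
contains at least $C^{-1}(r\tau)^{n-2}$ points at mutual distance $\ge1/\tau$. Letting
$r\to0$ slowly, we can therefore choose unit vectors $\omega_1,\dots,\omega_J\perp e$, with
$J=J_\tau$, such that
\begin{equation}\label{freq}
\tau|\omega_l-\omega_{l'}|\ge1\ \ (l\ne l'),\qquad \max_l|\omega_l-\omega_0|=o(1),\qquad
\rank W_1=o(J),
\end{equation}
the last condition holding for both media and both signs. Put $\theta_l=e+i\omega_l$, and let
$\mathbf e_1,\dots,\mathbf e_J$ be the standard basis of $\C^J$. We can now state the main
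result of this section.

\begin{ppn}\label{CGO}
Let $a\in L^\infty(B_6)$ solve \eqref{tr0} in $B_6$. For large $\tau$ there are a linear map
$c\mapsto U(c)=(v(c),p(c))$ from $\C^J$ to $H^1(B_4)\times L^2(B_4)$ and a subspace
$\mathcal V\subset\C^J$ of codimension $o(J)$ with the following properties.
\begin{enumerate}
\item[(i)] $\tn{\chi U(c)}\le C|c|$ for all $c$.
\item[(ii)] $\max_l\|e^{-\tau\theta_l\cdot x}U(\mathbf e_l)-a\|_{L^2(B_2)}=o(1)$.
\item[(iii)] If $c\in\mathcal V$, then $F(U(c))=0$ and $f(U(c))=0$ in $B_2$, and
$W_1(\chi v(c))=0$.
\end{enumerate}
The same holds with $-e$ and $-\theta_l$ in place of $e$ and $\theta_l$.
\end{ppn}

To correct approximate solutions we must solve the system while respecting the constraint on
$\dv v$. This is the purpose of the operator $E$.

\begin{lem}\label{solve}
Let $F_0\in H^{-1}$, $f_0\in L^2$ and $\gamma\in Y$ be supported in $\overline B_3$. For
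large $\tau$ there is $U\in H^1_{loc}\times L^2_{loc}$, depending linearly on these data,
such that $f(U)=f_0$, $\Gamma(U)=\gamma$ and
\[
\tn{\chi U}\le C(\|F_0\|_{-1}+\|f_0\|_0+\|\gamma\|_Y).
\]
If in addition $\gamma-Wv=Q(F_0,f_0)$, then $F(U)=F_0$.
\end{lem}

\begin{proof}
Write $\gamma=\Delta w+g$ as in Lemma \ref{split}. We seek $U\in H^0_M$ with
\[
v=R(H+F_0)+E\big(k+f_0-\dv R(H+F_0)\big),\qquad p=w+R(N+g),
\]
where $H$, $N$ and $k$ are evaluated at $U$. The terms $H$ and $N$ are supported in $B_1$. By
Proposition \ref{carl}, \eqref{basic} and \eqref{V}, the part of the right side that is
linear in $U$ has norm at most $C(M^{-1/2}+\tau^{-1})$ on $H^0_M$. Fix $M$ large. A Neumann
series gives a solution with $\|U\|_{0,M}\le C(\|F_0\|_{-1}+\|f_0\|_0+\|\gamma\|_Y)$. It
satisfies $v\in H^1_M$, $f(U)=f_0$ and $\Gamma(U)=\gamma$.

Let $Z=F(U)-F_0\in H^{-1}_M$. Applying $\Delta$ to the formula for $v$, we get
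\[
Z=E\big(\Delta(k+f_0)-\dv(H+F_0)\big)=E\dv Z .
\]
The first expression shows that $\|\Delta v\|_{-1,M}$ obeys the same bound as $\|U\|_{0,M}$.
Since $\Delta(\chi v)=\chi\Delta v+2\dv(v\nabla\chi)-v\Delta\chi$, the estimate for
$\tn{\chi U}$ follows from \eqref{XY}.

If $\gamma-Wv=Q(F_0,f_0)$, then \eqref{compat} gives $\dv Z=A_\tau\cdot Z$. By
\eqref{smooth}, multiplication by $A_\tau$ is uniformly bounded on $H^{-1}_M$. Hence
\[
\|Z\|_{-1,M}\le C\|A_\tau\cdot Z\|_{-2,M}\le C\tau^{-1}\|Z\|_{-1,M},
\]
and $Z=0$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CGO}]
We first build approximate solutions, smoothing the amplitude as in \cite{ku}. Let a
superscript $\delta$ denote mollification at scale $\delta$, and let $\delta=\delta_\tau\to0$
so slowly that $(\tau^{-1}+\max_l|\theta_l-\theta|)\delta^{-j}\to0$ for every $j$. Choose
rotations $O_l$ with $O_l\theta=\theta_l$ and $|O_l-I|\le C|\theta_l-\theta|$. Put
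\[
b_{l,v}=O_la_v^\delta+\frac{\bar\theta_l}{2\tau}
\big(k_\infty(a)^\delta-\dv(O_la_v^\delta)\big),\qquad b_{l,p}=a_p^\delta,\qquad
U^0(c)=\sum_lc_le^{\tau\theta_l\cdot x}b_l .
\]
We have $\theta_l\cdot O_la_v^\delta=0$ and $\theta_l\cdot\bar\theta_l=2$. Therefore
\begin{equation}\label{three}
\begin{gathered}
b_l=a^\delta+o(1),\qquad
e^{-\tau\theta_l\cdot x}\dv(e^{\tau\theta_l\cdot x}b_{l,v})=k_\infty(a)^\delta+o(1),\\
\tau^{-1}e^{-\tau\theta_l\cdot x}\Delta(e^{\tau\theta_l\cdot x}b_l)=2(D_\theta a)^\delta+o(1).
\end{gathered}
\end{equation}
The errors tend to zero in every $C^j(\overline B_5)$, uniformly in $l$. The main terms are
uniformly bounded and do not depend on $l$.

\smallskip
\noindent\textbf{Claim:} For $\chi_1\in C_0^\infty(B_4)$, the quantity
\[
\mathcal E(c)=\|\chi_1F(U^0(c))\|_{-1}+\|\chi_1\Gamma(U^0(c))\|_{-1}+\|\chi_1f(U^0(c))\|_0
\]
satisfies $\mathcal E(c)\le C|c|$ and $\max_l\mathcal E(\mathbf e_l)=o(1)$. Moreover
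$\tn{\chi U^0(c)}\le C|c|$.

\smallskip
The frequencies $\tau\omega_l$ are $1$--separated. Inserting a cutoff, integrating by parts
in the Gram matrix and applying Schur's test, we get
\[
\Big\|\sum_lc_le^{i\tau\omega_l\cdot x}g_l\Big\|_{L^2(B_4)}
\le C|c|\max_l\|g_l\|_{C^{n+1}(\overline B_5)} .
\]
Apply this with $g_l=1$ for the main terms in \eqref{three}, and directly for the errors. It
shows that $U^0(c)$, $\dv v^0(c)$ and $\tau^{-1}\Delta U^0(c)$, multiplied by
$e^{-\tau x_1}$, have norm at most $C|c|$ in $L^2(B_4)$. With \eqref{XY} and \eqref{V}, this
gives the two bounds by $C|c|$.

Now let $c=\mathbf e_l$. By \eqref{three},
$e^{-\tau\theta_l\cdot x}f(U^0)=k_\infty(a)^\delta-k(b_l)+o(1)$, which tends to zero in
$L^2(B_4)$. Also
\[
e^{-\tau\theta_l\cdot x}(\Delta-V)U^0
=\tau\Big(2(D_\theta a)^\delta-\sum_i\theta_{l,i}V_ib_l+o(1)\Big)-V_0b_l
-\sum_i\partial_i(V_ib_l).
\]
By \eqref{tr0} and \eqref{Vbound}, all terms but the last sum are $o(\tau)$ in $L^2(B_4)$. In
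the last sum $V_ib_l\to V_i^\infty a$ in $L^2$, and $|\partial_ig|_{-1}\to0$ for each fixed
$g\in L^2$ by dominated convergence. Multiplication by $e^{i\tau\omega_l\cdot x}$ is
uniformly bounded for $|\cdot|_{-1}$. All limits are uniform in $l$, so the Claim follows.

\smallskip
We now correct $U^0=U^0(c)$. Put $F_0=-\chi F(U^0)$, $f_0=-\chi f(U^0)$ and
\[
\gamma_0=-\chi\Gamma(U^0)-\nabla\chi\cdot F(U^0)+[\Delta,\chi]f(U^0).
\]
By the Claim, $\|F_0\|_{-1}+\|f_0\|_0+\|\gamma_0\|_Y$ is at most $C|c|$, and it is $o(1)$
uniformly for $c=\mathbf e_l$. Since $\chi=1$ near the supports of $A$ and $A_\tau$, identity
\eqref{compat} gives $Q(F_0,f_0)=\gamma_0+Wv^0$.

For $\Psi\in Y$ supported in $\overline B_1$, let $U^1$ be the solution of Lemma \ref{solve}
with data $(F_0,f_0,\gamma_0+\Psi)$. Since $\|W_0\|=o(1)$, the equation
\[
\Psi=W_0\big(\chi(v^0+v^1)\big)
\]
has a unique solution for large $\tau$. It is linear in $c$, and $\|\Psi\|_Y=o(1)|c|$. With
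this $\Psi$ put $U(c)=U^0+U^1$. Then (i) and (ii) hold. Let $\mathcal V$ be the kernel of
$c\mapsto W_1(\chi v(c))$, which has codimension $o(J)$ by \eqref{freq}. For
$c\in\mathcal V$ we have $\Psi=Wv^0+Wv^1$, that is, $\gamma_0+\Psi-Wv^1=Q(F_0,f_0)$. Lemma
\ref{solve} gives $F(U^1)=F_0$ and $f(U^1)=f_0$, which proves (iii). The argument for $-e$
and $-\theta_l$ is the same.
\end{proof}

We will use the proposition together with an elementary fact. For every subspace
$\mathcal V\subset\C^J$,
\begin{equation}\label{trace}
\sum_l\dist(\mathbf e_l,\mathcal V)^2=\operatorname{codim}\mathcal V .
\end{equation}
So if the codimension is $o(J)$, there are an index $l$ and a vector $c\in\mathcal V$ with
$|c-\mathbf e_l|=o(1)$. By (i) and (ii), $e^{-\tau\theta_l\cdot x}U(c)\to a$ in $L^2(B_2)$.

\section{Uniqueness for the Lam\'e Parameters}

We start with two lemmas on $\bar\partial$ systems, whose proofs are in Appendix A.

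\begin{lem}\label{dbar}
Let $\theta$ be null with $|\theta|=\sqrt2$, and let $\sM$ be a bounded measurable square
matrix function on $\R^n$.
\begin{enumerate}
\item[(a)] If $w\in L^2$ is supported in $\overline B_1$, then
$\|w\|_{L^2}\le C\|D_\theta w-\sM w\|_{L^2}$, where $C$ depends only on the dimensions and on
a bound for $\|\sM\|_{L^\infty}$.
\item[(b)] There is a matrix function $\Phi$ with $\Phi,\Phi^{-1}\in L^\infty(B_6)$ and
$D_\theta\Phi=\sM\Phi$ in $B_6$. For $g\in L^\infty(B_6)$, the equation $D_\theta w=\sM w+g$
has a solution in $L^\infty(B_6)$.
\end{enumerate}
\end{lem}

For $z\in\C$ consider the null vector
\[
\theta(z)=(2z,\,1-z^2,\,i(1+z^2),\,0,\dots,0),\qquad |\theta(z)|=\sqrt2\,(1+|z|^2).
\]

\begin{lem}\label{holo}
Let the matrix $\sM(x,z)$ and the vector $g(x,z)$ be polynomials in $z$, with coefficients
that are bounded functions of $x$ supported in $\overline B_1$. Suppose that for each
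$z\in\C$ there is $w_z\in L^2$, supported in $\overline B_1$, with
$D_{\theta(z)}w_z=\sM(\cdot,z)w_z+g(\cdot,z)$. Then $z\mapsto w_z$ agrees almost everywhere
with an entire $L^2$--valued function.
\end{lem}

From now on the hypotheses of Theorem \ref{thm1} are in force. We determine $\mu$ on the
boundary with singular solutions, in the manner of \cite{ale}. Divergence free fields make
the argument insensitive to $\lambda$.

\begin{lem}\label{bdy}
We have $\mu_1=\mu_2$ on $\partial\Omega$.
\end{lem}

\begin{proof}
Let $x_0\in\partial\Omega$. For small $\epsilon>0$ choose $x_\epsilon$ in an exterior cone at
$x_0$, with $|x_\epsilon-x_0|=\epsilon$ and $\dist(x_\epsilon,\Omega)\ge\epsilon/C$. Let
$w=\nabla|x-x_\epsilon|^{2-n}$. In $\Omega$ we have $\dv w=0$, $\dv\varepsilon(w)=0$ and
$|\varepsilon(w)|^2=c_n|x-x_\epsilon|^{-2n}$ with $c_n>0$. For $\phi\in H^1_0(\Omega)$,
\[
\mathfrak a_j(w,\phi)=\int_\Omega
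\big(2(\mu_j-\mu_j(x_0))\,\varepsilon(w):\varepsilon(\phi)-q_jw\cdot\phi\big)\,dx .
\]
Since $|x-x_0|\le C|x-x_\epsilon|$ in $\Omega$, this is at most
$C\epsilon^{1-n/2}\|\phi\|_{H^1}$ in absolute value. The solution in the $j$th medium with
the boundary values of $w$ is therefore $w+\phi_j$, with
$\|\phi_j\|_{H^1}\le C\epsilon^{1-n/2}$. Hence
$\la\Lambda_jw,w\ra=\mathfrak a_j(w,w)+O(\epsilon^{2-n})$, and subtraction gives
\[
\int_\Omega(\mu_1-\mu_2)|x-x_\epsilon|^{-2n}\,dx=O(\epsilon^{2-n}).
\]
Replacing $\mu_1-\mu_2$ by its value at $x_0$ changes the integral by $O(\epsilon^{1-n})$.
Also $\int_\Omega|x-x_\epsilon|^{-2n}dx\ge\epsilon^{-n}/C$. Thus
$|\mu_1(x_0)-\mu_2(x_0)|\le C\epsilon$.
\end{proof}

After a dilation, assume that $\overline\Omega\subset B_1$. Using a smooth cutoff, extend
$\mu_1$ to a positive Lipschitz function that satisfies \eqref{modulus} and equals $1$
outside a compact subset of $B_1$. Outside $\Omega$ put
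\[
\mu_2=\mu_1,\qquad \lambda_j=-\mu_j,\qquad q_j=0,
\]
so that $m_j=0$ there. By Lemma \ref{bdy} the extended $\mu_2$ is Lipschitz. It satisfies
\eqref{modulus} because $\|1_\Omega(\cdot+h)-1_\Omega\|_{L^2}\le C|h|^{1/2}$. Both media now
satisfy the assumptions of Section 3.

\begin{lem}\label{transfer}
Let $\theta$ be null, and let $(y,r)\in L^\infty(B_6)$ solve \eqref{tr} for the first medium,
with $\theta\cdot y=0$. Then there is a solution $(\tilde y,\tilde r)\in L^2(B_2)$ of
\eqref{tr} for the second medium that equals $(y,r)$ outside $\overline\Omega$. Moreover
$\tilde y-y$ takes values in $\C\theta$.
\end{lem}

\begin{proof}
Normalize $|\theta|=\sqrt2$, and apply Proposition \ref{CGO} in the first medium to
$a=\mu_1^{1/2}(y,r)$. For $c\in\mathcal V$ write $U_1=U(c)$. By Lemma \ref{reduce},
$u_1=v_1/\mu_1$ solves $L_1u_1=0$ in $B_2$. Let $u_2$ equal $u_1$ outside $\Omega$, and let
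it solve $L_2u_2=0$ in $\Omega$ with the boundary values of $u_1$. Since
$\Lambda_1=\Lambda_2$ and the coefficients agree outside $\Omega$, we have $L_2u_2=0$ weakly
in $B_2$.

Define $U_2=(v_2,p_2)$ in $B_2$ by $v_2=\mu_2u_2$ and \eqref{pdef} for the second medium.
Then $Z=U_2-U_1$ is linear in $c$ and is supported within distance $C\tau^{-1/3}$ of
$\Omega$. We extend $Z$ by zero, and $U_2$ as $U_1+Z$. Marking the medium by a superscript,
Lemma \ref{reduce} gives
\begin{equation}\label{Ueq}
(\Delta-V^{(j)})U_j=(0,W^{(j)}v_j)\quad\text{in }B_2,\qquad j=1,2.
\end{equation}
Consequently
\[
(\Delta-V^{(2)})Z=(V^{(2)}-V^{(1)})U_1+(0,\,W^{(2)}v_2-W^{(1)}v_1).
\]
Let $\mathcal V'=\{c\in\mathcal V:W_1^{(2)}(\chi v_2)=0\}$, which has codimension $o(J)$ in
$\C^J$. For $c\in\mathcal V'$ we have $W^{(j)}v_j=W_0^{(j)}(\chi v_j)$ for both $j$. So
Corollary \ref{apriori} and \eqref{V} give $\tn Z\le C|c|+o(1)\tn Z$. Therefore
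\begin{equation}\label{U2}
\tn{\chi U_2}\le C|c|,\qquad \|W^{(2)}v_2\|_Y=o(1)|c|,\qquad c\in\mathcal V'.
\end{equation}

By \eqref{trace}, choose $l$ and $c\in\mathcal V'$ with $|c-\mathbf e_l|=o(1)$. Then
$e^{-\tau\theta_l\cdot x}U_1\to a$ in $L^2(B_2)$, and $b=e^{-\tau\theta_l\cdot x}U_2$ is
bounded in $L^2(B_2)$. Along a subsequence $b$ has a weak limit $\tilde a$, and
$\tilde a=a$ outside $\overline\Omega$.

Test \eqref{Ueq} for $j=2$ against $\tau^{-1}e^{-\tau\theta_l\cdot x}\phi$, where
$\phi\in C_0^\infty(B_2)$. Since $d(\xi)\le C\tau(1+|\xi-\tau\omega_l|)^2$, the right side
contributes $O(\|W^{(2)}v_2\|_Y)=o(1)$. By \eqref{Vbound}, the left side contributes
\[
-\int\Big(2b\cdot D_{\theta_l}\phi+\sum_i\theta_{l,i}(V_i^{(2)}b)\cdot\phi\Big)dx
+O(\tau^{-1/3}).
\]
The matrices $V_i^{(2)}$ converge strongly in $L^2$, so $\tilde a$ satisfies the differential
equation in \eqref{tr0} for the second medium. The equation $\dv v_2=k(U_2)$ reads
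$\theta_l\cdot b_v=\tau^{-1}(k(b)-\dv b_v)$, which gives $\theta\cdot\tilde a_v=0$. Put
$(\tilde y,\tilde r)=\mu_2^{-1/2}\tilde a$.

Finally, let $\nu\cdot\theta=0$. By \eqref{tr}, $D_\theta(\nu\cdot(\tilde y-y))=0$, so
$\nu\cdot(\tilde y-y)=0$ by Lemma \ref{dbar}(a). As this holds for all such $\nu$, the
difference $\tilde y-y$ is a multiple of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\nu\cdot\theta=0$ with $\nu\notin\C\theta$. For $y=\alpha\theta+\beta\nu$, the system
\eqref{tr} in the $j$th medium becomes $D_\theta(\alpha,r,\beta)^T=\sM_j(\alpha,r,\beta)^T$,
where $t_j=\theta\cdot A_j$, $t_j'=\nu\cdot A_j$ and
\begin{equation}\label{matrix}
\sM_j=\frac12\begin{pmatrix}
-(1-m_j)t_j&-m_j&-(1-m_j)t_j'\\
m_jt_j^2&(1-m_j)t_j&m_jt_jt_j'\\
0&0&0\end{pmatrix}.
\end{equation}
Take $\theta=\theta(z)$ and $\nu=\theta'(z)=(2,-2z,2iz,0,\dots,0)$. Then $\sM_j$ is a
polynomial in $z$.

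Let $\Phi$ be a solution of $D_\theta\Phi=\sM_1\Phi$ as in Lemma \ref{dbar}(b). Applying
Lemma \ref{transfer} to its columns, we get $\tilde\Phi\in L^2(B_2)$ with
$D_\theta\tilde\Phi=\sM_2\tilde\Phi$. It equals $\Phi$ outside $\overline\Omega$ and has the
same third row as $\Phi$. Let $G=\tilde\Phi\Phi^{-1}$, extended by the identity. On almost
every plane parallel to the real and imaginary parts of $\theta$, both factors belong to
$H^1_{loc}$ by the ellipticity of $\bar\partial$. So the product rule applies, and
\begin{equation}\label{G}
D_\theta G=\sM_2G-G\sM_1\ \text{ in }\R^n,\qquad G=I\ \text{ outside }\overline\Omega .
\end{equation}
The third row of $G$ is $(0,0,1)$. By Lemma \ref{holo}, $z\mapsto G-I$ agrees almost
everywhere with an entire $L^2$--valued function.

\smallskip
\noindent\textbf{Claim:} For almost every $z$, the first row of $G$ is $(1,0,0)$.

\smallskip
Regard $G$ as an endomorphism of the space of pairs $(y,r)$ with
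$y\in\operatorname{span}(\theta,\nu)$, equipped with the Hermitian norm of $\C^{n+1}$. In
this norm the coefficients of \eqref{tr} are bounded by $C|\theta|$. Dividing \eqref{G} by
$|\theta|$ and using Lemma \ref{dbar}(a), we see that $G-I$ is bounded in $L^2$, uniformly in
$z$, in this norm. Let $(g_1,g_2,g_3)$ be the first row of $G-I$. The $y$ component of
$(G-I)(y,r)$ is $(g_1\alpha+g_2r+g_3\beta)\theta$. For $|z|\ge1$, apply this to the bounded
vectors
\[
(y,r)=(\theta/|\theta|,\,0),\qquad(0,\,1),\qquad(\nu-2\theta/z,\,0),
\]
noting that $\nu-2\theta/z=(-2,-2/z,-2i/z,0,\dots,0)$. We obtain, in $L^2$,
\[
g_1=O(1),\qquad g_2=O(|z|^{-2}),\qquad g_3-2g_1/z=O(|z|^{-2}).
\]
Liouville's theorem gives $g_2=g_3=0$. Then $g_1=O(|z|^{-1})$, so $g_1=0$ as well. This
proves the Claim.

\smallskip
Fix such a $z$, and write $h=G_{21}$ and $g=G_{22}$. The upper left $2\times2$ block of
\eqref{G} reads
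\begin{align}
0&=(1-m_1)t_1-(1-m_2)t_2-m_2h,\label{e11}\\
0&=m_1-m_2g,\label{e12}\\
2D_\theta h&=m_2t_2^2-m_1t_1^2g+\big((1-m_1)t_1+(1-m_2)t_2\big)h,\label{e21}\\
2D_\theta g&=m_1h+\big((1-m_2)t_2-(1-m_1)t_1\big)g.\label{e22}
\end{align}
By \eqref{e11} and \eqref{e12}, the right side of \eqref{e22} vanishes. So $g=1$ by Lemma
\ref{dbar}(a), and $m_1=m_2=:m$. Now \eqref{e11} says that $t_1-t_2=mh/(1-m)$, and
\eqref{e21} becomes
\[
2D_\theta h=\frac{1-2m}{1-m}\,(t_1+t_2)\,h .
\]
The coefficient is bounded and $h$ is supported in $\overline\Omega$, so $h=0$. Hence
$t_1=t_2$, that is, $D_\theta\log(\mu_1/\mu_2)=0$. One more use of Lemma \ref{dbar}(a) gives
$\mu_1=\mu_2=:\mu$. Since $1-m=\mu/(\lambda_j+2\mu)$, we also have $\lambda_1=\lambda_2$.

It remains to compare $q_1$ and $q_2$. The forms $\mathfrak a_j$ are symmetric and
$\Lambda_1=\Lambda_2$, so
\begin{equation}\label{aless}
\int_\Omega(q_1-q_2)\,u_1\cdot u_2\,dx=0\qquad\text{whenever }L_ju_j=0\text{ in }\Omega .
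\end{equation}
Given $\xi\in\R^n$, choose orthonormal vectors $e_0,\omega_0,\nu$ with $e_0,\omega_0\perp\xi$,
and let $\theta=e_0+i\omega_0$. By Lemma \ref{dbar}(b), the system with matrix \eqref{matrix}
has a bounded solution with $\beta=1$. Let $(y,r)$ be the corresponding solution of
\eqref{tr}. It satisfies $y\cdot y=1$. Since $D_\theta e^{i\xi\cdot x}=0$, the pair
$e^{i\xi\cdot x}(y,r)$ is also a solution.

Apply Proposition \ref{CGO} to $\mu^{1/2}e^{i\xi\cdot x}(y,r)$ in the first medium, and to
$\mu^{1/2}(y,r)$ in the second medium with the opposite sign. By \eqref{trace}, there is an
$l$ such that $\mathbf e_l$ is within $o(1)$ of both subspaces. This yields solutions with
\[
e^{-\tau\theta_l\cdot x}u_1\to\mu^{-1/2}e^{i\xi\cdot x}y,\qquad
e^{\tau\theta_l\cdot x}u_2\to\mu^{-1/2}y\qquad\text{in }L^2(\Omega).
\]
Passing to the limit in \eqref{aless}, we find that
$\int_\Omega(q_1-q_2)\mu^{-1}e^{i\xi\cdot x}dx=0$ for every $\xi$. Hence $q_1=q_2$.
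\end{proof}

\appendix
\section{}

Here we prove Lemmas \ref{dbar} and \ref{holo}. The derivative $\partial_{\bar z}w_z$
formally solves a homogeneous equation, so it should vanish. The difficulty is that it is
only a distribution in $z$. We construct a left inverse of $D_{\theta(z)}$ that has small
norm on Sobolev spaces in $z$ of orders $\pm1/2$. The positive order gives regularity of
$w_z$, and the negative order gives uniqueness for its derivative.

\begin{lem}\label{mult}
Let $b$ be a smooth bounded function on $\C$ with $\nabla b\in L^2$, and let $\wp$ be a
complex polynomial of degree at most two. Then multiplication by $b\circ\wp$ is bounded on
$H^{s}(\C)$ for $s\in\{0,\pm1/2\}$, with norm at most
$C(\|b\|_{L^\infty}+\|\nabla b\|_{L^2})$ and $C$ independent of $\wp$.
\end{lem}

\begin{proof}
By the change of variables formula,
$\|\nabla(b\circ\wp)\|_{L^2}^2\le2\|\nabla b\|_{L^2}^2$. Since
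$W^{1,3/2}(\R^2)\subset L^6$, H\"older's inequality gives the bound on $W^{1,3/2}$. It is
clear on $L^3$ and on $L^2$. Complex interpolation between $L^3$ and $W^{1,3/2}$ gives
$s=1/2$, and duality gives $s=-1/2$.
\end{proof}

For $M\ge1$ let $\mathcal H=L^2(\R^n,e^{M|x|^2}dx)$, and let $\mathcal H^s$ be the
corresponding space of functions with values in $H^s(\C)$.

\begin{lem}\label{left}
There are operators $\mathcal L_z$ on $\mathcal H$, of norm at most $CM^{-1/2}$, such that
$\mathcal L_zD_{\theta(z)}w=w$ whenever $w$ has compact support and
$w,D_{\theta(z)}w\in\mathcal H$. They define an operator $\mathcal L$ of norm at most
$CM^{-1/2}$ on $\mathcal H^s$, $s\in\{0,\pm1/2\}$. Also $\mathcal LD_{\theta(z)}w=w$ whenever
$w$ has compact support in $(x,z)$ and $w,D_{\theta(z)}w\in\mathcal H^s$.
\end{lem}

\begin{proof}
For $\zeta\in\C^n$ let $\mathcal Bw(\zeta)=\int e^{-\zeta\cdot x}w(x)\,dx$. By Plancherel's
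theorem in $\operatorname{Im}\zeta$ and a Gaussian integration in $\re\zeta$, the map
$\mathcal B$ is an isometry from $\mathcal H$ into
$L^2(\C^n,c_Me^{-|\re\zeta|^2/M}d\zeta)$ for a suitable $c_M>0$. The same is true for
functions with values in a Hilbert space. If $w$ has compact support, then $\mathcal Bw$ is
entire and $\mathcal BD_\theta w=(\theta\cdot\zeta)\mathcal Bw$.

Let $\varrho=M^{1/2}$ and $\nu_0=\frac12(0,1,-i,0,\dots,0)$, so that
$\theta(z)\cdot\nu_0=1$ for all $z$. Let $\eta_0\in C_0^\infty(\{|t|<1/2\})$ equal $1$ near
$0\in\C$. With $\wp=\theta(z)\cdot\zeta/\varrho$, define
\[
\mathcal Kg(\zeta)=\frac{1-\eta_0(\wp)}{\varrho\,\wp}\,g(\zeta)
+\frac1{2\pi\varrho}\int_{|t|=1}\frac{\eta_0(\wp)}{\wp+t}\,
e^{-t\nu_0\cdot\re\zeta/\varrho}\,g(\zeta+\varrho t\nu_0)\,|dt| .
\]
Suppose that $g=(\theta\cdot\zeta)\mathcal Bw$ with $w$ compactly supported. Then
$g(\zeta+\varrho t\nu_0)=\varrho(\wp+t)\mathcal Bw(\zeta+\varrho t\nu_0)$, and the mean value
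property in $t$ gives $\mathcal Kg=\mathcal Bw$.

For $|t|=1$,
\[
|e^{-t\nu_0\cdot\re\zeta/\varrho}|^2e^{-|\re\zeta|^2/M}
\le e^{1/2}e^{-|\re(\zeta+\varrho t\nu_0)|^2/M},
\]
so the weighted translations in $\mathcal K$ are uniformly bounded. The multipliers
$(1-\eta_0(\wp))/\wp$ and $\eta_0(\wp)/(\wp+t)$ are uniformly bounded. By Lemma \ref{mult}
they are also bounded on $H^s(\C)$, uniformly in $\zeta$ and $t$. So $\mathcal K$ has norm at
most $C/\varrho$, both for fixed $z$ and on functions with values in $H^s(\C)$. In both cases
$\mathcal B^*\mathcal K\mathcal B$ is the required operator.
\end{proof}

\begin{proof}[Proof of Lemma \ref{holo}]
Let $\eta\in C_0^\infty(\C)$. Choose $\eta_1\in C_0^\infty(\C)$ equal to $1$ near the support
of $\eta$, and put $\sM'=\eta_1\sM$. Multiplication by $\sM'$ is bounded on $\mathcal H$ for
each $z$, and on each $\mathcal H^s$, with a bound independent of $M$. Fix $M$ so large that
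$\mathcal L_z\sM'$ and $\mathcal L\sM'$ have norm at most $1/2$ on these spaces. For every
$z$ we have $\eta w_z=\mathcal L_z(\sM'\eta w_z+\eta g)$, and hence
\[
\eta w_z=\sum_{j\ge0}(\mathcal L_z\sM')^j\mathcal L_z(\eta g).
\]
Since $\eta g\in\mathcal H^{1/2}$, the series also converges in $\mathcal H^{1/2}$. As $\eta$
is arbitrary, $w_z$ agrees for almost every $z$ with a function $w$ that is locally of class
$H^{1/2}$ in $z$, with values in $L^2$.

Thus $h=\eta\,\partial_{\bar z}w$ belongs to $\mathcal H^{-1/2}$ and has compact support.
Since $\theta$, $\sM$ and $g$ are holomorphic in $z$, differentiating the equation in the
sense of distributions gives $D_{\theta(z)}h=\sM'h$. Therefore $h=\mathcal L\sM'h$, and
$h=0$. So $\partial_{\bar z}w=0$, and Weyl's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dbar}]
For (a), rotate so that $\theta=\theta(0)$. We may assume that $D_\theta w\in L^2$. Lemma
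\ref{left} gives
\[
\|w\|_{\mathcal H}\le CM^{-1/2}
\big(\|D_\theta w-\sM w\|_{\mathcal H}+\|\sM\|_{L^\infty}\|w\|_{\mathcal H}\big),
\]
and we take $M$ large.

For (b), we may replace $D_\theta$ by the operator $\bar\partial$ in two of the variables and
regard the others as a parameter. Let $\mathbb D$ be the closed disc of radius $6$, and let
$\mathcal T$ be the Cauchy transform on $\mathbb D$. It is a right inverse of $\bar\partial$
and is compact from $L^\infty(\mathbb D)$ to $C(\mathbb D)$. Let $\mathcal S$ be a closed
ball of matrix functions in $L^\infty(\mathbb D)$ that contains almost every slice of $\sM$.
It is compact and metrizable in the weak$^*$ topology.

Fix $\mathsf N_0\in\mathcal S$ and extend it by zero to $\C$. On small discs, a Neumann
series gives continuous invertible solutions of $\bar\partial\Phi=\mathsf N_0\Phi$. Their
transition matrices are holomorphic. Every holomorphic vector bundle on a noncompact Riemann
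surface is trivial \cite[Theorem 30.4]{for}, so there is a continuous invertible solution
$\Phi_0$ on $\C$.

For $\mathsf N\in\mathcal S$ define an operator on $C(\mathbb D)$ by
$Kg=\mathcal T(\Phi_0^{-1}(\mathsf N-\mathsf N_0)\Phi_0g)$. If $\mathsf N\to\mathsf N_0$ in
the weak$^*$ topology, then $K\to0$ strongly. All these operators map the unit ball into one
compact set, so $\|K^2\|\to0$. Hence, for $\mathsf N$ in a neighborhood of $\mathsf N_0$, the
series $\sum_{j\ge0}K^jI$ converges and is within $1/2$ of $I$. Then
$\Phi=\Phi_0\sum_jK^jI$ solves $\bar\partial\Phi=\mathsf N\Phi$, and $\Phi$ and $\Phi^{-1}$
are bounded uniformly on this neighborhood.

Cover $\mathcal S$ by finitely many such neighborhoods, and for each value of the parameter
use the first one that contains the slice of $\sM$. The resulting $\Phi$ is measurable and
has the required bounds. The inhomogeneous equation is solved by
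$w=\Phi\,\mathcal T(\Phi^{-1}g)$, with $g$ extended by zero.
\end{proof}

\end{document}
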